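\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\begin{center}
{\bf THE NEWTON CONSTANT AND THE CONTACT COUPLINGS\\
IN FOUR-DIMENSIONAL GRAVITY WITH MASSIVE EXCHANGE}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\noindent
\begin{tabular}{p{5.2in}}
{\small
Four-dimensional tree amplitudes are constructed in which the Newton
constant is a sum over massive exchanges, among them a vector field of any
mass and coupling. They are crossing symmetric and free of ghosts, have
finitely many spins at each mass, and obey twice-subtracted dispersion
relations. It is proved that, at fixed Newton constant and mass gap, all the
contact couplings of scalar matter with at most six derivatives take
arbitrary real values. Hence the infrared logarithm in the gravitational
positivity bounds for scalars cannot be removed at tree level.
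}
\end{tabular}
\bigskip\bigskip

Einstein gravity coupled to a massless complex scalar field $\psi$ gives for
the process $\psi\psi\to\psi\psi$ the tree amplitude
\begin{equation}
A=8\pi G\,\frac{s^3}{tu}+\mbox{contact terms},\qquad s+t+u=0.
\end{equation}
It grows with energy as the amplitude of the Fermi theory does. On this
ground Khokhlov~\cite{Kh} proposed to obtain gravity from the exchange of a
vector field of mass $m$ and coupling $g$, with
\begin{equation}
G=g^2/m^2. \label{eq:kh}
\end{equation}
The exchange of such a field,
\begin{equation}
A_V=-g^2\left(\frac{s-u}{m^2-t}+\frac{s-t}{m^2-u}\right)
=-\frac{3g^2}{m^2}\,s+\dots, \label{eq:AV}
\end{equation}
has no pole at $t=0$. It produces a contact term and no Newton force. The
pole can be built from massive exchanges~\cite{TAH,HZ2}, but this takes an
infinite tower of higher spins, whose masses are
constrained~\cite{BG,BR}.

What remains of (\ref{eq:kh}) is the question whether $G$ is tied to the
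contact terms left by the massive fields. Put
\begin{equation}
x=s^2+t^2+u^2,\qquad y=stu.
\end{equation}
For a real scalar the first derivative terms are $g_2x+g_3y$. Above four
dimensions Caron-Huot, Maz\'a\v{c}, Rastelli and Simmons-Duffin~\cite{CMRS}
found inequalities between $g_2$, $g_3$, $G$ and the mass gap $M$. In four
dimensions their method needs a largest impact parameter $b_{\max}$ and gives
\begin{equation}
g_2\ge-\frac{8\pi G}{M^2}\,25\log(0.3\,Mb_{\max}). \label{eq:cmrs}
\end{equation}
The divergence of a bound does not show that amplitudes with large negative
$g_2$ exist. Examples with a negative contribution to $g_2$ are discussed
in~\cite{HKLN}, and a logarithm in the spin cutoff is seen numerically
in~\cite{PRTX}. H\"aring and Zhiboedov~\cite{HZ1} studied the analogous
question for gravitons by deforming the string amplitude. Their numerical
data did not distinguish a finite limit from a divergence. Here the question
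is settled for scalar matter by an analytic construction.

Let us fix the conventions. The residue at $s=\mu$ is the coefficient of
$1/(\mu-s)$, taken as a function of $z=1+2t/\mu$. At $t=\mu$, which is the
$\psi\bar\psi$ channel, we use $1/(\mu-t)$ and $z=1+2u/\mu$. A polynomial
$f(z)$ is called {\it positive} if
\begin{equation}
\hat f(J)=\frac12\int_{-1}^1f(z)P_J(z)\,dz\ge0,\qquad J=0,1,\dots,
\end{equation}
where $P_J$ are the Legendre polynomials. Absence of ghosts means that the
residues are positive. Products of positive polynomials are positive. We use
the theorem of~\cite{AEHM} that the Veneziano residue
\begin{equation}
v_N(t)=\prod_{\nu=1}^{N-1}\Big(1+\frac t\nu\Big),\qquad t=\frac{N(z-1)}2,
\end{equation}
is positive for every $N\ge1$. It is proved there in up to six dimensions.

Take the Virasoro--Shapiro amplitude, with the level spacing as the unit,
\begin{equation}
A_0=8\pi G\,\frac{s^3}{tu}\,
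\frac{\Gamma(1-s)\Gamma(1-t)\Gamma(1-u)}{\Gamma(1+s)\Gamma(1+t)\Gamma(1+u)}.
\end{equation}
It behaves as $s^{2+2t}$ at fixed $t$, and its contact terms begin at the
fourth order in the invariants. Its residues at $s=N$ and at $t=N$ are the
positive polynomials
\begin{equation}
8\pi GN^2v_N(t)^2,\qquad 8\pi GN^2(1+u/N)^4v_N(u)^2. \label{eq:res0}
\end{equation}
We consider the amplitudes
\begin{equation}
A=A_0+A_V+\Delta, \label{eq:A}
\end{equation}
and call a real function $\Delta$, symmetric in $t,u$,
{\it admissible above} $\Lambda\ge3$ if the following conditions hold.
\begin{itemize}
\item[(i)] Its only singularities are simple poles at $s,t,u=N$, with integer
$N\ge\Lambda$. The residues are polynomials of degree at most $N$.
\item[(ii)] When one invariant has real part at most $1$, $\Delta$ is a
function of this invariant plus the sum of its poles in the other two. The
residues are summable, absolutely and locally uniformly.
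\item[(iii)] All the massive residues of $A_0+\Delta$ are positive.
\end{itemize}
By (ii), $\Delta$ is bounded in the Regge limit away from the poles, also for
complex $t$ near zero. Thus it leaves the graviton Regge behaviour of $A_0$
unchanged. The residue of $A_V$ is $g^2m^2P_1(z)$, so (\ref{eq:A}) is free of
ghosts for all $g$ and $m$. The result is the following.

{\it Let $G>0$, let $Q$ be any real polynomial of degree at most three,
symmetric in $t,u$, and let $g_4\ge0$. For all $\Lambda\ge3$ and
$R,\varepsilon>0$ there is a function $\Delta$, admissible above $\Lambda$,
whose Taylor polynomial of degree three is $Q$ and for which
\begin{equation}
|\Delta-Q-g_4x^2|<\varepsilon\quad\mbox{when}\quad|s|,|t|,|u|\le R.
\label{eq:main}
\end{equation}
If $Q$ is symmetric in $s,t,u$, then $\Delta$ can be taken symmetric too.
Conversely, a polynomial which is a locally uniform limit of fully symmetric
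admissible functions, with $\Lambda\to\infty$, has the form
$g_0+g_2x+g_3y+g_4x^2$ with $g_4\ge0$.}

Let us first reduce the existence to two facts. We may assume
$\Lambda\ge2R$. The fully symmetric admissible functions form a convex set.
Take its closure in the uniform norm on the complex domain in
(\ref{eq:main}), and let $\cal C$ consist of the functions all of whose
positive multiples lie in this closure. Then $\cal C$ is a closed convex
cone. It contains $\pm1$, and every symmetric function which obeys (i), (ii)
and has positive residues. With sums over the cyclic permutations of $s,t,u$,
define
\begin{equation}
S_\mu=\sum_{\rm cyc}\frac1{\mu-s},\qquad
T_\mu=-\sum_{\rm cyc}\frac{tu}{\mu-s},\qquad
X_\mu=T_\mu+\frac{\mu^2}6S_\mu.
\end{equation}
The scalar exchange $S_\mu$ lies in $\cal C$ for integer $\mu\ge\Lambda$. The
spin-two exchange $X_\mu$ has the positive residue $\mu^2P_2(z)/6$, but
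violates (ii). At large $\mu$,
\begin{align}
S_\mu&=\frac3\mu+\frac x{\mu^3}+\frac{3y}{\mu^4}+\frac{x^2}{2\mu^5}
+O(\mu^{-6}),\label{eq:Sexp}\\
X_\mu&=\frac\mu2+\frac{2x}{3\mu}-\frac{5y}{2\mu^2}+O(\mu^{-3}).
\label{eq:Xexp}
\end{align}
The two facts to be proved are
\begin{equation}
X_\mu\in{\cal C}\ \mbox{ for integer }\mu\ge\Lambda+2,\qquad -x\in{\cal C}.
\label{eq:two}
\end{equation}

Given (\ref{eq:two}), subtract from (\ref{eq:Sexp}) or (\ref{eq:Xexp}) the
terms already available, rescale, and let $\mu\to\infty$. This shows in turn
that $x$, $y$, $-y$ and $x^2$ lie in $\cal C$. Now form the corresponding
cone for functions symmetric only in $t,u$. It contains $\cal C$ and the
scalar exchanges $1/(\mu-s)$ and $1/(\mu-t)+1/(\mu-u)$. Let $d=1,2,3$, and
suppose that it contains all the polynomials of degree below $d$. The two
exchanges then give $s^d$ and $t^d+u^d$, which span degree $d$. The negative
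of their sum is $0$, $-x$ or $-3y$, so both signs are available.

Thus $Q+g_4x^2$ can be approximated for every $Q$. To get the Taylor
polynomial exactly, take a small simplex in the space of cubic polynomials
with $Q$ in its interior. Approximate each vertex, with $g_4x^2$ added, so
closely that the Taylor polynomials still surround $Q$. A convex combination
of the approximants is the required $\Delta$.

Let us now introduce the functions from which (\ref{eq:two}) is obtained.
For integers $a,b\ge\Lambda$ put
\begin{equation}
H_{ab}(s,t)=\iint\limits_{\xi,\eta<1<\xi+\eta}
\xi^{-s-b-1}\eta^{-t-a-1}(\xi+\eta-1)^{a+b-1}\,d\xi\,d\eta=H_{ba}(t,s).
\end{equation}
The integral converges for ${\rm Re}\,s<a$, ${\rm Re}\,t<b$. Up to
normalization and a shift of the arguments it is the hypergeometric amplitude
of Cheung and Remmen~\cite{CR}, whose positivity is studied in~\cite{MS}. With
$(c)_n=c(c+1)\cdots(c+n-1)$ it has two expansions,
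\begin{align}
H_{ab}(s,t)&=\sum_{n\ge0}\frac{(t+a+1)_n}{(a+b)_{n+1}}\,\frac1{a+n-s},
\label{eq:I}\\
H_{ab}(s,t)&=\sum_{n\ge0}\frac{(-1)^n(u)_n}{(a+b)_{n+1}}
\left(\frac1{a+n-s}+\frac1{b+n-t}\right). \label{eq:II}
\end{align}
Indeed, the substitution $\eta=1-\xi\zeta$ gives the integral of
$\xi^{a-s-1}(1-\zeta)^{a+b-1}(1-\xi\zeta)^{-t-a-1}$ over the unit square.
Expanding the last factor gives (\ref{eq:I}). In the half $\xi<\eta$ the
substitution $\xi=\omega\eta$, $1/\eta=1+\omega\zeta$ gives the integrand
$\omega^{a-s-1}(1-\zeta)^{a+b-1}(1+\omega\zeta)^{-u}$ on the unit square.
This yields the first term of (\ref{eq:II}), and the other half yields the
second.

The coefficients in the two series are $O(n^{{\rm Re}\,t-b})$ and
$O(n^{{\rm Re}\,u-a-b-1})$. So (\ref{eq:I}) converges absolutely for
${\rm Re}\,t<b$, its mirror image for ${\rm Re}\,s<a$, and (\ref{eq:II}) for
${\rm Re}\,u<a+b$. These domains cover all complex $s,t$, so $H_{ab}$ has
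only the displayed poles.

Let $D_{ab}=D_{ba}$ be the sum of $H_{ab}$ over the six ordered pairs of
distinct invariants. It obeys (i). It obeys (ii) as well: at fixed $t$ use
(\ref{eq:I}) for the four terms which have $t$ as an argument, and
(\ref{eq:II}) for the other two. Its poles in $s$ form two towers, at
$s=a+n$ and $s=b+n$, with the residues
\begin{equation}
\frac{\sigma^a_n}{(a+b)_{n+1}},\quad\frac{\sigma^b_n}{(a+b)_{n+1}},
\qquad\sigma^k_n=(t+k+1)_n+(u+k+1)_n. \label{eq:towers}
\end{equation}
Where the towers overlap the residues add. At $s=N=k+n$ we write
\begin{equation}
\sigma^k_n=(k+1)_n\Pi_{kN},\qquad\Pi_{kN}=p_{kN}(t)+p_{kN}(u),\qquad
p_{kN}(t)=\prod_{\nu=k+1}^N\Big(1+\frac t\nu\Big).
\end{equation}

These polynomials are positive. As a function of $z$, $p_{kN}$ is a positive
multiple of $v_{n+1}$ with $z$ replaced by $(Nz+k+1)/(n+1)$. The operators
$\partial_z$ and $z\partial_z$ preserve positivity, because $P_J'$ is positive
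and $zP_J'=JP_J+P_{J-1}'$. Hence so do their exponentials, the shifts by a
positive number and the dilations by a factor at least one (a similar
argument is used in~\cite{SV}). Since $N\ge n+1$, $p_{kN}$ is positive.
Finally, $\hat\Pi_{kN}(J)=2\hat p_{kN}(J)$ for even $J$, and it vanishes for
odd $J$.

Consider $D_{kb}$ with $k$ large. Near the origin (\ref{eq:I}) gives
\begin{equation}
D_{kb}=\sum_{\rm cyc}\sum_{n\ge0}
\frac{\sigma^b_n}{(k+b)_{n+1}(b+n-s)}. \label{eq:Dser}
\end{equation}
Here $\sigma^b_0$, $\sigma^b_1$ and $\sigma^b_2+2tu$ are polynomials in $s$
alone, of degree at most two. A cyclic sum of linear functions is constant.
Therefore, up to a linear combination of $1$, $S_b$, $S_{b+1}$ and $S_{b+2}$,
\begin{gather}
\tfrac12(k+b)_3D_{kb}\equiv X_{b+2}+E_{kb}, \label{eq:split}\\
E_{kb}=\frac12\sum_{\rm cyc}\sum_{n\ge3}
\frac{\sigma^b_n}{(k+b+3)_{n-2}(b+n-s)}. \label{eq:E}
\end{gather}
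By dominated convergence $E_{kb}\to0$ as $k\to\infty$, uniformly on the
domain in (\ref{eq:main}). The continuation of $E_{kb}$ has the lower tower
of poles shown in (\ref{eq:E}), and an upper tower at $s=N\ge k$ with the
residues
\begin{equation}
\frac{(k+b+1)(k+b+2)}2\prod_{i=1}^b\frac{k+i}{N+i}\;\Pi_{kN}
=\frac{k^2}2\Big(\frac kN\Big)^b\kappa\,\Pi_{kN}. \label{eq:upper}
\end{equation}
The factor $\kappa$ lies between $1$ and $(1+(b+2)/k)^{b+2}$ for all
$N\ge k$. The function $X_{b+2}+E_{kb}$ obeys (i), (ii) by (\ref{eq:split}),
has positive residues, and tends to $X_{b+2}$. This proves the first fact in
(\ref{eq:two}). The idea of repairing an exchange by very heavy poles is
taken from~\cite{AR}.

Let us turn to the second fact. We start from a function with positive
residues and a negative coefficient of $x$, obtained by subtracting low spins
from $D_{bb}$, as scalars are subtracted in~\cite{CHVD}. Let $b$ be large and
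even, put $\alpha=4/(2b)_3$, and define
\begin{equation}
\begin{split}
F_b={}&D_{bb}-\frac2bS_b-\frac{2(b+1)}{(2b)_2}S_{b+1}
-\frac{2(b+1)_2}{(2b)_3}S_{b+2}\\
&-\alpha T_{b+2}-\frac1{32b}S_{b+3}.
\end{split}
\end{equation}
By (\ref{eq:towers}) the poles at $b$, $b+1$, $b+2$ are removed exactly. Let
$\gamma_b$ be the coefficient of $x$ in $F_b$, so that $2\gamma_b$ is the
coefficient of $s^2$ at $t=0$. Using (ii) for $D_{bb}$, and $T_\mu=s^2/\mu$
at $t=0$, we find
\begin{equation}
2\gamma_b=\sum_{n\ge3}\frac{4(b+1)_n}{(2b)_{n+1}(b+n)^3}
-\frac\alpha{b+2}-\frac1{16b(b+3)^3}. \label{eq:gamma}
\end{equation}
For $0<c<r$ one has the telescoping sum
\begin{equation}
\sum_{n\ge j}\frac{(c)_n}{(r)_{n+1}}=\frac{(c)_j}{(r-c)(r)_j}. \label{eq:tel}
\end{equation}
So the sum in (\ref{eq:gamma}) is at most $(\frac12+o(1))b^{-4}$, while
$\alpha/(b+2)=(\frac12+o(1))b^{-4}$. Hence $\gamma_b\le-b^{-4}/40$ for large
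$b$.

From (\ref{eq:Dser}) and (\ref{eq:tel}), $F_b=O(b^{-2})$ for
$|s|,|t|,|u|\le b/2$. By the Cauchy estimates its terms of degree three and
higher sum to $O(b^{-5})$ on the fixed domain in (\ref{eq:main}). Put
\begin{equation}
\Psi_b=F_b+2\alpha X_{b^2+2}+\delta\alpha X_{b/2+2},\qquad
\delta=5\,(7/8)^{b/2}.
\end{equation}
With (\ref{eq:Xexp}) we get $\Psi_b=\Psi_b(0)+\gamma_bx+O(b^{-5})$, and so
\begin{equation}
\big(\Psi_b-\Psi_b(0)\big)/|\gamma_b|\to-x\qquad(b\to\infty).
\end{equation}
It is thus enough to show that $\Psi_b\in\cal C$ for every large even $b$.
This is the step in which gravity is used.

Fix such a $b$ and any $\lambda>0$. For an even $K$ and $K'>K$, let
$\langle\,\cdot\,\rangle$ be the average over $K\le k\le K'$ with the weights
\begin{equation}
\frac1{Wk\log k},\qquad W=\sum_{k=K}^{K'}\frac1{k\log k}.
\end{equation}
Let $\langle\,\cdot\,\rangle'$ be the similar average over $K/2\le k\le K'$.
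Since $W\to\infty$ with $K'$, we can choose $K'$, for every $K$, so that the
normalizing sum of the second average is at most $2W$ and
\begin{equation}
W\ge\frac{2\lambda\alpha}{\theta G},\qquad\theta=\frac1{4b^2}. \label{eq:W}
\end{equation}
Take
\begin{equation}
\Delta=\lambda\Big(\Psi_b-\alpha\langle E_{kb}\rangle
+2\alpha\langle E_{k,b^2}\rangle+\delta\alpha\langle E_{k,b/2}\rangle'\Big).
\label{eq:Delta}
\end{equation}
By (\ref{eq:split}) this is a finite linear combination of the functions $D$,
$S$ and $1$. So it obeys (i) and (ii). It tends to $\lambda\Psi_b$ as
$K\to\infty$. It remains to verify (iii) for all large $K$.

We begin with the lower towers. The two spin-two exchanges in $\Psi_b$ and
the lower towers of $E_{k,b^2}$ and $E_{k,b/2}$ are positive. The lower tower
of $F_b-\alpha\langle E_{kb}\rangle$ has at $s=b+n$, $n\ge3$, the residue
\begin{equation}
\frac{2\sigma^b_n}{(2b)_{n+1}}
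\left(1-\Big\langle\frac{(2b+3)_{n-2}}{(k+b+3)_{n-2}}\Big\rangle\right),
\end{equation}
from which $1/(32b)$ is subtracted when $n=3$. For $K\ge8b+12$ the bracket is
at least $3/4$. At large $b$,
\begin{equation}
\frac{2\sigma^b_3}{(2b)_4}=\frac1{8b}
\left[\Big(\frac{1+z}2\Big)^3+\Big(\frac{1-z}2\Big)^3+o(1)\right],
\end{equation}
whose $J=0$ wave is $(1+o(1))/(16b)$. Three quarters of this exceed
$1/(32b)$. So all the lower towers are positive.

By (\ref{eq:upper}) the upper towers contribute at the level $N$ the residue
\begin{equation}
\sum_kd_k\Pi_{kN},\qquad d_k=\frac{\lambda\alpha k}{2W\log k}\,\varphi_k,
\qquad K/2\le k\le\min(N,K'). \label{eq:dk}
\end{equation}
Write $\rho=k/N$, and take $K$ so large that $\kappa\le5/4$ in $E_{kb}$ for
$k\ge K$. Then
\begin{equation}
\varphi_k\ge\frac\delta2\rho^{b/2}\quad(k<K),\qquad
\varphi_k\ge\frac\delta2\rho^{b/2}-\frac54\rho^b+2\rho^{b^2}\quad(k\ge K).
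\end{equation}
For $\rho\le7/8$ the choice of $\delta$ gives
$\varphi_k\ge\delta\rho^{b/2}/4$. For $\rho\ge1-\theta$ we have
$2\rho^{b^2}\ge3/2$, so $\varphi_k>0$. Thus $d_k$ can be negative only if
\begin{equation}
K\le k\le K',\qquad7N/8<k<(1-\theta)N. \label{eq:bad}
\end{equation}
Consider a level at which such a $k$ exists. Then $N>K$, and all the integers
$l$ with $N/2\le l\le3N/4$ occur as indices in the sum (\ref{eq:dk}). For
these $k$ and $l$,
\begin{equation}
d_k\ge-\Omega,\qquad d_l\ge2^{-b/2-4}\delta\,\Omega,\qquad
\Omega=\frac{\lambda\alpha N}{W\log N}. \label{eq:sizes}
\end{equation}
There are at most $N/8$ values of $k$, and at least as many values of $l$.
So we may assign to each $k$ its own $l$.

Let us show that at large spin the term $l$ compensates the term $k$. For
even $J\ge2$ we claim
\begin{equation}
\hat p_{kN}(J)\le\frac2{\theta N},\qquad
\hat p_{kN}(J)\le\frac{384N}{\theta J(J+1)}\,\hat p_{lN}(J),
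\label{eq:comp}
\end{equation}
the first inequality holding also for $J=0$. Each factor of $p_{lN}$ has the
form $1-\beta_\nu+\beta_\nu z$ with $\beta_\nu=N/(2\nu)\in[\frac12,1]$. So
\begin{equation}
p_{kN}=\sum_ja_jz^j,\qquad q(z)=p_{lN}/p_{kN}=\sum_rq_rz^r
\end{equation}
have nonnegative coefficients with sum one. The factor $\nu=N$ vanishes at
$z=-1$, so the $a_j$ with even $j$ sum to $1/2$. For even $J$, the partial
wave of $z^j$ vanishes if $j$ is odd. If $j$ is even it equals $e_j/(j+1)$,
where
\begin{equation}
e_j=\prod_{i=0}^{J/2-1}\frac{j-2i}{j+3+2i}.
\end{equation}
On even $j$ this vanishes for $j<J$, is nondecreasing, and does not exceed
one. Let $\Sigma=\sum_{j\ \rm even}a_je_j\le1/2$. Then Chebyshev's inequality
for oppositely ordered sequences gives
\begin{equation}
\hat p_{kN}(J)\le2\Sigma\sum_j\frac{a_j}{j+1}
\le2\Sigma\int_0^1\Big(\frac{1+z}2\Big)^{N-k}dz\le\frac{4\Sigma}{\theta N}.
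\label{eq:up}
\end{equation}
This proves the first inequality.

For even $j\ge J$ and even $r$ with $j+r\le N/2$,
\begin{equation}
\frac{e_{j+r}}{e_j}=\prod_{i=0}^{J/2-1}
\left(1+\frac{r(4i+3)}{(j-2i)(j+r+3+2i)}\right)\ge\frac{rJ(J+1)}{2N^2}.
\end{equation}
At $z=-1$ every factor of $q$ has modulus at most one. At least two of them
have $\nu\ge3N/4$, and so modulus at most $1/3$. Hence $|q'(-1)|\le q'(1)/3$.
Also $q'(1)\ge(k-l)/2\ge N/16$, and therefore
\begin{equation}
\sum_{r\ \rm even}rq_r=\tfrac12\big(q'(1)-q'(-1)\big)\ge N/48.
\end{equation}
Keeping only even $j$ and $r$, we obtain
\begin{equation}
\hat p_{lN}(J)\ge\frac1N\sum_{j,r\ \rm even}a_jq_re_{j+r}
\ge\frac{J(J+1)}{96N^2}\,\Sigma.
\end{equation}
With (\ref{eq:up}) this proves (\ref{eq:comp}). By (\ref{eq:sizes}), the
partial waves of (\ref{eq:dk}) are then nonnegative whenever
\begin{equation}
J(J+1)>LN,\qquad L=384\cdot2^{b/2+4}/(\theta\delta).
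\end{equation}
The number $L$ depends only on $b$. For the remaining even spins the first
inequality in (\ref{eq:comp}), together with (\ref{eq:W}), gives
\begin{equation}
\sum_kd_k\hat\Pi_{kN}(J)\ge-\frac\Omega\theta\ge-\frac{GN}{2\log N}.
\label{eq:deficit}
\end{equation}

Let us show that the states of $A_0$ cover this deficit. The even parts of
both residues (\ref{eq:res0}) have the form $8\pi GN^2\chi(z)v_N^2$ with
$1/16\le\chi\le1$ on $[-1,1]$. Put $\tau=N(1-z)/2$. From $|P_J'|\le J(J+1)/2$
it follows that $P_J\ge1-L\tau$ when $J(J+1)\le LN$. For such even $J$ the
partial wave of either residue is at least
\begin{equation}
16\pi GN\int_0^{N/2}\Big(\frac1{16}-L\tau\Big)v_N(-\tau)^2\,d\tau.
\label{eq:low}
\end{equation}
Let $h=\sum_{\nu<N}1/\nu=\log N+O(1)$. Estimating $v_N$ factor by factor
gives
\begin{equation}
\begin{aligned}
v_N(-\tau)&\ge e^{-2h\tau}&&(0\le\tau\le1/2),\\
|v_N(-\tau)|&\le e^{-h\tau}&&(0\le\tau\le1),\\
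|v_N(-\tau)|&\le\tbinom{N-1}{j}^{-1}&&(j\le\tau\le j+1,\quad1\le j\le N/2).
\end{aligned}
\end{equation}
So the integral of $v_N^2$ is at least $(1-e^{-2h})/(4h)$, and that of
$\tau v_N^2$ is at most $1/(4h^2)+O(N^{-2})$. Thus (\ref{eq:low}) is at least
$(\pi/4-o(1))GN/\log N$. This exceeds $GN/(2\log N)$ once $N$ is larger than
a number depending only on $L$. Since $N>K$, the deficit (\ref{eq:deficit})
is covered in both channels for large $K$. The odd partial waves of $A_0$ are
not changed by $\Delta$. This establishes (iii), hence (\ref{eq:two}), and
completes the proof of existence.

Let us prove the converse. Let $\Delta$ be fully symmetric and admissible
above $\Lambda$, with the residues $r_N(t)$. At fixed $t$, with
$-\Lambda<t\le0$, expand it in $w=-su$. Since $(N-s)(N-u)=N(N+t)-w$,
condition (ii) gives for the coefficient of $w^i$, $i\ge2$,
\begin{equation}
c_i(t)=\sum_{N\ge\Lambda}\frac{(2N+t)\,r_N(t)}{[N(N+t)]^{i+1}}.
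\end{equation}
A positive polynomial is bounded in modulus on $[-1,1]$ by its value at
$z=1$. Applying this to the residues of $A_0+\Delta$ and of $A_0$, we get
$|r_N(t)|\le r_N(0)+16\pi GN^2$. At fixed $t$ and $i$, as $\Lambda\to\infty$,
\begin{equation}
|c_i(t)|\le(1+o(1))\,\Lambda^{4-2i}\big(c_2(0)+O(\Lambda^{-2})\big).
\end{equation}
In a polynomial limit, therefore, $c_i=0$ for $i\ge3$, and
$|c_2(t)|\le c_2(0)$ for all $t\le0$. So $c_2$ is a nonnegative constant. A
symmetric polynomial is a polynomial in $x=2t^2+2w$ and $y=-tw$. The highest
power of $w$ in $x^iy^j$ is $w^{i+j}$, with the coefficient $2^i(-t)^j$.
Hence only $1$, $x$, $y$ and $x^2$ can occur, the last with a nonnegative
coefficient. The result is proved.

We can now return to (\ref{eq:kh}). Let $r^s_\mu(t)$ and $r^u_\mu(t)$ be the
massive residues of (\ref{eq:A}) in the $s$ and $u$ channels. From
(\ref{eq:res0}), condition (ii) and $v_N(t)\sim N^t/\Gamma(1+t)$, all our
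amplitudes obey the sum rule known for the string~\cite{TAH,HZ2},
\begin{equation}
8\pi G=\lim_{t\to0^-}(-t)\sum_\mu\frac{r^s_\mu(t)+r^u_\mu(t)}{\mu^3}.
\end{equation}
In this sense the Newton constant is generated by massive exchange. The
vector field may be present with the values of~\cite{Kh}, or with any others.
Yet the current--current term of (\ref{eq:AV}), and all the other contact
terms with at most six derivatives, can be set to any values without changing
$G$, or any mass or coupling below an arbitrarily high level.

The amplitude of the real scalar $\sqrt2\,{\rm Re}\,\psi$ is half the cyclic
sum of (\ref{eq:A}). The vector cancels from it and the residues remain
positive. For $Q=\frac23(g_2x+g_3y)$ it equals
\begin{equation}
8\pi G\Big(\frac{tu}s+\frac{su}t+\frac{st}u\Big)+g_2x+g_3y+\dots
\end{equation}
Thus at fixed $G$ and $M$ the allowed region for $(g_2,g_3)$ is the whole
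plane. No version of (\ref{eq:cmrs}) without the cutoff follows from the
tree-level conditions. This stays true if one also requires an equidistant
spectrum, a linear leading trajectory, and the graviton Regge behaviour of
the string.

The result concerns four-point tree amplitudes of scalars. It does not supply
a complete quantum theory, and it does not treat external fermions or
gravitons. Nor does it conflict with the finite bounds obtained from resummed
or dressed amplitudes~\cite{CPM,Dong}, which use more than the tree
approximation. Its origin is the divergence of the series $\sum1/(N\log N)$
in (\ref{eq:W}). Each level of the tower can give up only a small part of its
couplings, but in four dimensions these parts have an infinite sum.

\end{document}
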